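\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, enumerate, fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\HH{\mathcal{H}}
\newcommand\Gal{{\rm Gal}}
\newcommand\PGL{{\rm PGL}}
\newcommand\Spa{{\rm Spa}}
\newcommand\Spec{{\rm Spec}}
\newcommand\perf{{\rm perf}}
\newcommand\pr{{\rm pr}}
\newcommand\spc{{\rm sp}}

\begin{document}

\title{The adic quadric and a converse to tilting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the tilt of a perfectoid space is determined by purely topological data. A homeomorphism between two perfectoid spaces is induced by an isomorphism of their tilts if and only if it lifts to the relative perfectoid $\PP^1\times\PP^1$. The main step is to show that, over arbitrary nonarchimedean fields of positive residue characteristic, every homeomorphism between the adic spaces $\PP^1\times\PP^1$ is algebraic. We also show that a seminormal $p$-adic Stein space $X$ is determined by the single topological space $|X\times\PP^1\times\PP^1|$.
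\end{abstract}

\section{Introduction}

Tilting changes the characteristic of a perfectoid Tate ring $R$, but it preserves several topological spaces attached to $R$. Scholze \cite{Sch12} and Kedlaya--Liu \cite{KL} proved this for the adic and Berkovich spectra. Dine \cite{Dine} proved it for the topological spectrum, the space of spectrally reduced prime ideals, and Dine and Ishizuka \cite{DI} extended his result to integral perfectoid rings. The best known example is Scholze's homeomorphism
\begin{equation}\label{Scholze}
|V_{K^\flat}|\simeq\varprojlim |V_K|
\end{equation}
for a toric variety $V$ over a perfectoid field $K$, where the limit is taken along the $p$-th power map (\cite{Sch12}, Theorem 8.5).

This paper is about the converse. Does a homeomorphism as in (\ref{Scholze}) characterize the tilt? Is the passage to the limit necessary? More generally, can one tell from topology alone whether two perfectoid Tate rings have the same tilt? The spectra themselves do not suffice, since they are points when $R$ is a field. The projective line does not seem promising either: the Berkovich line has the same homeomorphism type over all densely valued fields with a countable dense subset \cite{HLP}. We show that a product of two projective lines is enough.

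\begin{mydef}
For a nonarchimedean field $K$, let $Q_K$ be the topological space underlying the adic space $\PP^1_K\times\PP^1_K$. For a rigid space $X$, put $Q_X=|X\times\PP^1\times\PP^1|$. For a perfectoid space $X$, let $Q^{\perf}_X$ be the topological space underlying the perfectoid quadric over $X$, obtained from $X\times\PP^1\times\PP^1$ by extracting all $p$-power roots of the two coordinates.
\end{mydef}

These spaces carry no structure sheaf, no metric and no distinguished projections to $\PP^1$. In characteristic $p$ the space $Q_K$ does not change when $K$ is replaced by its completed perfection, so we may restrict to perfect fields.

\begin{thm}[Theorem \ref{Fields}]\label{First theorem}
Let $K$ and $K'$ be perfect nonarchimedean fields. Every homeomorphism $Q_K\to Q_{K'}$ is a composite of homeomorphisms of the following kinds: one induced by an isomorphism of topological fields $K\simeq K'$, an element of $\PGL_2\times\PGL_2$, the exchange of the two factors, and, in characteristic $p$, an integral power of $(x,y)\mapsto(x,y^p)$.
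\end{thm}

\begin{cor}[Corollary \ref{Consequences}]~
\begin{enumerate}[(i)]
\item The tilt of a perfectoid field $K$ is, up to isomorphism, the only perfect nonarchimedean field $F$ for which $Q_F$ is homeomorphic to $\varprojlim Q_K$.
\item If $K$ is perfectoid of characteristic $0$, then $Q_K$ and $Q_{K^\flat}$ are not homeomorphic.
\item The group $\Gal(\overline{\QQ}_p/\QQ_p)$ is the group of all homeomorphisms of $Q_{\mathbb{C}_p}$ which fix the points $(0,0)$, $(1,1)$, $(\infty,\infty)$ and $(0,1)$.
\end{enumerate}
\end{cor}

Our main result is the corresponding statement for all perfectoid spaces. It needs no base field and no finiteness assumption.

\begin{thm}[Corollary \ref{Converse}]\label{Second theorem}
Let $X$ and $X'$ be perfectoid spaces. A homeomorphism $|X|\to|X'|$ is induced by an isomorphism $X^\flat\simeq X'^\flat$ if and only if it lifts to a homeomorphism $Q^\perf_X\to Q^\perf_{X'}$. In particular, the tilt of a perfectoid Tate ring $R$ determines, and is determined by, the homeomorphism type of the map $Q^\perf_X\to|X|$ for $X=\Spa(R,R^\circ)$.
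\end{thm}

For many spaces one can forget the map to $|X|$ as well. The next theorem applies to perfectoid affine spaces, perfectoid open polydiscs and Lubin--Tate spaces of infinite level, and its last assertion applies to all seminormal affine varieties.

\begin{thm}[Corollary \ref{Stein}]\label{Third theorem}
Let $X$ and $X'$ be perfectoid spaces which are limits of towers of rigid Stein spaces with finite surjective transition maps. Then $X^\flat\simeq X'^\flat$ if and only if $Q^\perf_X$ and $Q^\perf_{X'}$ are homeomorphic. Two seminormal rigid Stein spaces $X$, $X'$ in characteristic $0$ are isomorphic as adic spaces if and only if $Q_X$ and $Q_{X'}$ are homeomorphic.
\end{thm}

The closest earlier results known to us concern the Zariski topology. Koll\'ar, Lieblich, Olsson and Sawin \cite{KLOS} proved that it determines normal projective varieties of dimension at least $2$ over uncountable fields of characteristic $0$. Castle and O'Gorman \cite{CO} obtained a version for quasi-projective varieties over uncountable algebraically closed fields of any characteristic. These results do not apply here. A homeomorphism of adic spaces is not known in advance to preserve algebraic curves, or even classical points. Nor can we apply them to the special fibres of formal models, since the residue field may be finite or equal to $\overline{\mathbb{F}}_p$, and Zariski reconstruction of surfaces is false over $\overline{\mathbb{F}}_p$ \cite{WK}. Local spaces of valuations can also be very flexible \cite{dF}. We do borrow two ideas from this circle: that of describing a pencil topologically \cite{KLOS}, and the use of the Hodge index theorem for families of disjoint divisors \cite{Totaro}, \cite{BPS}. Our method uses the rulings of the quadric, and we do not know whether the adic projective plane determines its ground field; see Remark \ref{Sharpness}.

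\medskip\noindent
\textbf{Outline.} Section 2 collects facts on the topology of adic spaces. In Section 3 we show that a homeomorphism of quadrics preserves the two rulings. For this we transport a ruling to the special fibre of a model, where it defines an $\ell$-adic cohomology class of square zero. In Section 4 we show that such a homeomorphism raises the radii of discs to a fixed power and takes graphs of polynomials to graphs of analytic functions. This recovers the field and proves Theorem \ref{First theorem}. Section 5 contains the proofs of Theorems \ref{Second theorem} and \ref{Third theorem}.

\medskip\noindent
\textbf{Notation and terminology.} A nonarchimedean field is a field which is complete for a nontrivial nonarchimedean absolute value and has positive residue characteristic. We write $p$ for this characteristic, but two objects under comparison are not assumed to have the same $p$. Fields of characteristic $0$ count as perfect. The residue fields of $K$ and $K'$ are $k$ and $k'$, and $\Gamma_K=\QQ\cdot\log|K^\times|$. A rigid space is a separated adic space locally of finite type over $\Spa(K,K^\circ)$. Stein spaces are understood in the strict sense, so they are partially proper and their global functions separate rank $1$ points.

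Every point $x$ of a rigid or perfectoid space has a unique generization $[x]$ of rank $1$. We write $\HH(x)=\HH([x])$ for the completed residue field and $\widetilde{\HH}(x)$ for the residue field of its absolute value. Real numbers such as $\log|f(x)|$ are formed only at rank $1$ points. At other points an inequality $|f|\leq|g|$ refers to the valuation of that point. The rank $1$ points are those without proper generizations. Hence a homeomorphism preserves them and induces a homeomorphism of Berkovich spaces. It also preserves quasi-compact open, constructible and pro-constructible subsets. We put $L_K=|\PP^1_K|$ and write $\pr_1,\pr_2:Q_K\to L_K$ for the projections. They are open and closed, and their fibre over a rank $1$ point $x$ is $L_{\HH(x)}$.

\section{Adic spaces as topological spaces}

We begin with three standard facts. For (i) see \cite{Huber93}, \S4. Assertion (ii) follows from the valuative criterion in \cite{Huber96}, \S1.3, and (iii) is part of \cite{Ducros}, Th\'eor\`eme 3.2.

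\begin{lemma}\label{Standard}
Let $X$ be a rigid space over $K$.
\begin{enumerate}[(i)]
\item If $X$ is quasi-compact, every non-empty constructible subset of $X$ contains a neighbourhood of a classical point.
\item If $X$ is partially proper, the closure of a rank $1$ point $z$ is the Riemann--Zariski space of $\widetilde{\HH}(z)/k$. Its dimension is the transcendence degree of this extension.
\item If $X$ is quasi-compact and $u,v$ are invertible functions on $X$, the image of $(\log|u|,\log|v|)$ is a finite union of polytopes defined by inequalities with rational coefficients and constant terms in $\Gamma_K$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{Connected}
If a connected pro-constructible subset of a spectral space is covered by pairwise disjoint closed constructible subsets, then it lies in one of them.
\end{lemma}
\begin{proof}
By compactness of the constructible topology, finitely many of them cover it.
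\end{proof}

\begin{lemma}\label{Residues}
Let $Z$ be a closed, connected and quasi-compact subset of a partially proper rigid space over $K$. Let $f$ be a function defined near $Z$, with $|f|\leq1$ on $Z$. Then the residue class of $f$ at every point of $Z$ is algebraic over $k$. Moreover, either $|f|=1$ on all of $Z$ or $|f|<1$ on all of $Z$.
\end{lemma}
\begin{proof}
If the residue class at $z$ were transcendental, the valuative criterion would give a specialization of $z$ with $|f|>1$. Thus $Z$ is covered by the disjoint closed constructible sets $\{|P(f)|<1\}$, where $P$ runs through chosen lifts of the monic irreducible polynomials over $k$. Now apply Lemma \ref{Connected}.
\end{proof}

We recall the structure of the line. If $C$ is a completed algebraic closure of $K$, then $L_K$ is the quotient of $L_C$ by the absolute Galois group of $K$, and its Berkovich space is a tree (\cite{Berkovich}, \S4.2). The points of type $2$ are the rank $1$ points which are not closed. For such a point $\xi$, the complement $L_K\setminus\{\xi\}$ is the disjoint union of infinitely many connected closed constructible sets, the \emph{directions} at $\xi$. Each direction contains exactly one proper specialization of $\xi$. Over $C$ the directions are the residue discs $\{|T-a|<r\}$ and the set $\{|T-a|>r\}$, and over $K$ one takes Galois orbits. For any two distinct points of $L_K$, some direction at some point of type $2$ contains exactly one of them.

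\begin{lemma}\label{Models}
Let $U\subseteq Q_K$ be constructible. There is a flat projective $K^\circ$-scheme $\mathfrak{X}$ with generic fibre $\PP^1\times\PP^1$ and special fibre $Y$ such that the specialization map $\spc:Q_K\to Y$ is spectral, closed and surjective, its fibres are connected, and $U$ is a union of fibres.
\end{lemma}
\begin{proof}
The space $Q_K$ is the inverse limit of the special fibres of the admissible blow-ups of any such model (see \cite{FK} or \cite{Sch12}, Theorem 2.22). The transition maps are proper and surjective. This gives a model $\mathfrak{X}_0$ with all the required properties except connectedness.

Let $\varpi$ be a pseudo-uniformizer, let $\Spec(A_0)$ be a member of a finite affine cover of $\mathfrak{X}_0$, and let $A$ be the integral closure of $A_0$ in $A_0[1/\varpi]$. Then $A/\sqrt{\varpi A}$ is the reduction of an affinoid algebra, so it is a finitely generated $k$-algebra (\cite{BGR}, 6.3.4). Hence the normalization of $\mathfrak{X}_0$ dominates a model $\mathfrak{X}$, finite over $\mathfrak{X}_0$, with the same reduced special fibre as the normalization. The Stein factorization of an admissible blow-up of $\mathfrak{X}$ lies between $\mathfrak{X}$ and its normalization, so it is bijective over $Y$. By Zariski's connectedness theorem (\cite{Stacks}, Tag 03H2) the blow-up has connected fibres. The fibres of $\spc$ are cofiltered limits of these connected spectral spaces.
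\end{proof}

The last lemma of this section recognizes sections. In characteristic $p$, projective lines over a perfectoid space are understood to be perfected.

\begin{lemma}\label{Sections}
Let $U$ be a seminormal rigid space in characteristic $0$ or a perfectoid space in characteristic $p$, and let $P$ be $\PP^1_U$ or $\PP^1_U\times_U\PP^1_U$. Let $G\subseteq|P|$ be closed, stable under generization and surjective over $|U|$. Suppose that, for every algebraically closed nonarchimedean field $C$, two $C$-points of $P$ which lie in $G$ and have the same image in $U(C)$ are equal. Then $G$ is the image of a unique section of $P\to U$.
\end{lemma}
\begin{proof}
Let $x\in U(C)$. The preimage of $G$ in the fibre over $x$ contains a rank $1$ point $w$. If a coordinate of $w$ were not in $C$, it would define a point of positive radius. Then $\HH(w)$ would have two $C$-embeddings into a larger field which differ on that coordinate, contrary to the hypothesis. So $x$ has a unique lift to $G$. Since $P\to U$ is proper and $G$ is closed, the same holds for points with values in $\Spa(C,C^+)$.

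The subset $G$ defines a closed subdiamond of $P^\diamond$, which is quasi-compact and separated over $U^\diamond$. A qcqs map of v-sheaves which is bijective on all $(C,C^+)$-points is an isomorphism (\cite{Sch17}, Lemma 12.5). We obtain a unique section of $P^\diamond\to U^\diamond$ with image $G$. This proves the perfectoid case. In the rigid case we use that the functor from seminormal rigid spaces over $K$ to diamonds over ${\rm Spd}\,K$ is fully faithful (\cite{SW}, Proposition 10.2.3).
\end{proof}

\section{The rulings of the quadric}

In this section $K$ and $K'$ are nonarchimedean fields and $\sigma:Q_K\to Q_{K'}$ is a homeomorphism.

\begin{prop}\label{Rulings}
After exchanging the factors of $Q_{K'}$ if necessary, there are homeomorphisms $\varphi_1,\varphi_2:L_K\to L_{K'}$ with $\pr_i\circ\sigma=\varphi_i\circ\pr_i$.
\end{prop}

Fix a point $\xi\in L_K$ of type $2$, with directions $D_a$. Put
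\begin{equation*}
U_a=\pr_1^{-1}(D_a),\qquad T=\pr_1^{-1}(\xi)=L_{\HH(\xi)},\qquad U'_a=\sigma(U_a),\qquad T'=\sigma(T).
\end{equation*}
The sets $U'_a$ are closed and constructible, and together with $T'$ they partition $Q_{K'}$. Since $\pr_1$ is closed, every point of $T'$ has a specialization in every $U'_a$. Apply Lemma \ref{Models} to one set $U'_{a_0}$. We obtain a model $\mathfrak{X}$ over $K'^\circ$, whose special fibre $Y$ has pure dimension $2$. This one model sees the whole partition.

\begin{lemma}\label{Partition}
Every $U'_a$ is the preimage of the closed set $Y_a=\spc(U'_a)$.
\end{lemma}
\begin{proof}
Let $a\neq a_0$. The closed set $\spc^{-1}(Y_a)$ is disjoint from $U'_{a_0}$, so it contains no point of $T'$. Therefore each fibre over $Y_a$ is covered by the sets $U'_b$. It is connected and meets $U'_a$, so it lies in $U'_a$ by Lemma \ref{Connected}.
\end{proof}

Thus the $Y_a$ are pairwise disjoint. Call an irreducible scheme which is proper over $Y$ \emph{vertical} if it maps into some $Y_a$, and \emph{horizontal} otherwise. In the second case its generic point maps into $\spc(T')$, so its image meets every $Y_a$. In particular, closed points are vertical.

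Let $Y_i$ be the reduced irreducible components of $Y$, and choose resolutions $S_i\to Y_i$ by regular projective surfaces \cite{Lipman}. Let $S_{i,a}\subseteq S_i$ be the preimage of $Y_a$. Choose a rank $1$ point $z_i\in Q_{K'}$ over the generic point of $Y_i$. Then $k'(S_i)\subseteq\widetilde{\HH}(z_i)$, and taking centres of valuations gives a continuous surjection $\overline{\{z_i\}}\to S_i$ compatible with $\spc$. For each irreducible curve $e\subset S_i$ choose a point $w(e)\in\overline{\{z_i\}}$ over its generic point. Degrees and intersection numbers are taken over $k'$.

\begin{lemma}\label{Isotropic}
If $Y_i$ is horizontal, there is a divisor $F_i$ on $S_i$ with $F_i^2=0$ which has degree $0$ on vertical curves and positive degree on horizontal curves.
\end{lemma}
\begin{proof}
We first show that $S_{i,a}$ has no isolated points. The point $z=\sigma^{-1}(z_i)$ lies in $T$ and its closure in $Q_K$ has dimension $2$. So it is of type $2$ in $L_{\HH(\xi)}$, and $\widetilde{\HH}(z)$ is a function field in one variable over $\widetilde{\HH}(\xi)$. Let $E$ be its field of constants. The set $\overline{\{z\}}\cap U_a$ is a finite union of fibres of the restriction map from $\overline{\{z\}}$ to the regular projective curve over $k$ with function field $E$. These fibres are connected, by Zariski's connectedness theorem applied to the normal projective models of $\widetilde{\HH}(z)$ over that curve. A point of $\overline{\{z\}}\cap T$ is a valuation which is trivial on $E$, so it specializes into each of these fibres. Transporting this by $\sigma$, we find that every non-empty open and closed subset of $\overline{\{z_i\}}\cap U'_a$ meets the closure of every point of $\overline{\{z_i\}}\cap T'$.

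Suppose that $s$ is an isolated point of $S_{i,a}$. Take $b\neq a$, and choose an irreducible curve $e\subset S_i$ which avoids $s$ and meets $S_{i,b}$ without being contained in it. Then $e$ is horizontal, so $w(e)\in T'$. The closure of $w(e)$ misses the preimage of $s$ in $\overline{\{z_i\}}$, a contradiction.

Hence the $S_{i,a}$ are infinitely many disjoint non-empty closed sets of pure dimension $1$. Pairwise orthogonal classes of non-zero self-intersection are linearly independent, and the N\'eron--Severi group has finite rank. So for all but finitely many $a$, every component of $S_{i,a}$ has self-intersection $0$. Call these indices good, and let $F_i$ be a component of one good $S_{i,a}$. By the Hodge index theorem, every component of any other good $S_{i,b}$ is numerically a positive multiple of $F_i$. A vertical curve is disjoint from some such $S_{i,b}$. A horizontal curve meets $S_{i,b}$ and is not contained in it. The assertion follows.
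\end{proof}

We want to glue multiples of the $F_i$. Put $S=\coprod S_i$, let $\nu:S\to Y_{\rm red}$ be the natural map, and choose a closed set $\Sigma\subset Y$ of dimension at most $1$ outside which $\nu$ is an isomorphism. Define a finite bipartite graph as follows. Its vertices are the horizontal components $Y_i$ and the horizontal irreducible curves $c\subseteq\Sigma$. Each irreducible curve $e\subset S_i$ which dominates such a curve $c$ is an edge between $Y_i$ and $c$. Note that $Y_i$ is then automatically horizontal.

\begin{lemma}\label{Forest}
This graph has no cycles, and in particular no multiple edges.
\end{lemma}
\begin{proof}
Suppose that a cycle passes through $Y_i$ along the distinct edges $e_1,e_2$. Let $Z$ be the union of the fibres of $\spc$ over the generic points of the curves $c$ on the cycle, together with the points $z_j$ for the components $Y_j\neq Y_i$ on the cycle. An edge $e$ from $Y_j$ to $c$ gives a specialization $w(e)$ of $z_j$ in the fibre belonging to $c$. Hence $Z$ is a connected pro-constructible subset of $T'\setminus\{z_i\}$. It contains the two distinct specializations $w(e_1)$ and $w(e_2)$ of $z_i$. By Lemma \ref{Connected}, the set $\sigma^{-1}(Z)$ lies in a single direction at the point $\sigma^{-1}(z_i)$ of $L_{\HH(\xi)}$. But a direction contains only one specialization of that point.
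\end{proof}

\begin{lemma}\label{Saturated}
There is $j\in\{1,2\}$ such that every $U'_a$ is a union of fibres of $\pr_j$.
\end{lemma}
\begin{proof}
By Lemmas \ref{Isotropic} and \ref{Forest} we can attach positive rational numbers $\lambda_i$ and $\mu_c$ to the vertices so that
\begin{equation}\label{Weights}
\lambda_i\,(F_i\cdot e)=[k'(e):k'(c)]\,\mu_c
\end{equation}
for every edge $e$ from $Y_i$ to $c$. For vertical components of $Y$ and vertical curves in $\Sigma$, put $\lambda_iF_i=0$ and $\mu_c=0$.

Let $\ell$ be a prime invertible in $k'$, and write $H^{2n}(-)$ for \'etale cohomology over $\overline{k'}$ with coefficients in $\QQ_\ell(n)$. The Mayer--Vietoris sequence of $\nu$ shows that
\begin{equation*}
H^2(Y)\to H^2(S)\oplus H^2(\Sigma)\to H^2(\nu^{-1}\Sigma)
\end{equation*}
is exact and that $H^4(Y)\to H^4(S)$ is injective. The group $H^2$ of a proper curve is the direct sum of those of its components. On an integral proper curve over $k'$, the class of a $\QQ$-line bundle is determined by its degree, because the geometric components are conjugate. So the degrees $\mu_c$ define a class in $H^2(\Sigma)$, and by (\ref{Weights}) it agrees on $\nu^{-1}\Sigma$ with the class of $(\lambda_iF_i)_i$. We obtain $M\in H^2(Y)$ with $\nu^*M=(\lambda_iF_i)_i$, and hence with $M^2=0$. Lifting curves to $S$, we see that the degree of $M$ on an irreducible curve in $Y_{\overline{k'}}$ is a non-negative rational number, which vanishes only if the curve is vertical.

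Let $C$ be a completed algebraic closure of $K'$. Proper base change identifies the cohomology rings of $Y_{\overline{k'}}$ and $\mathfrak{X}_{C^\circ}$. Restricting to the generic fibre, we get from $M$ a class $m=\alpha h_1+\beta h_2$ on $(\PP^1\times\PP^1)_C$, where $h_1,h_2$ are the classes of the rulings. From $m^2=0$ we get $\alpha\beta=0$. Thus $m$ has degree $0$ on the fibres of $\pr_j$ for some $j$.

Consider such a fibre over a $C$-point, and choose a semistable model of it over $C^\circ$ which maps to $\mathfrak{X}$. The degree of $m$ on the fibre is the sum of the degrees of $M$ on the components of the special fibre of this model. So all these components are vertical. Their union is connected, so it maps into a single $Y_a$, and the whole fibre maps into a single $U'_a$.

The fibre product of $\pr_j$ with itself is $(\PP^1_{K'})^3$. We have shown that the two preimages of $U'_a$ in it have the same classical points. They are constructible, so they are equal by Lemma \ref{Standard}(i).
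\end{proof}

\begin{proof}[Proof of Proposition \ref{Rulings}]
Given two distinct points of type $2$, we can choose disjoint directions at them. Since every fibre of $\pr_1$ meets every fibre of $\pr_2$, the index $j$ in Lemma \ref{Saturated} does not depend on $\xi$. Directions distinguish the points of $L_K$, so $\pr_1\circ\sigma^{-1}$ is constant on the fibres of $\pr_j$. Likewise $\pr_2\circ\sigma^{-1}$ is constant on the fibres of one projection. It is the other projection, because there is only one point of $Q_K$ over $(0,0)$. After an exchange of factors we therefore have $\pr_i\circ\sigma^{-1}=\psi_i\circ\pr_i$, and the maps $\psi_i$ are continuous because $\pr_i$ is open. The same argument applied to $\sigma^{-1}$ gives their inverses $\varphi_i$.
\end{proof}

\section{Homeomorphisms which preserve the rulings}

Now let $K$ and $K'$ be perfect, and let $\sigma,\varphi_1,\varphi_2$ be as in Proposition \ref{Rulings}. Let $C$ be a completed algebraic closure of $K$. For a rank $1$ point $y\in L_K$, let $m(y)$ be the number of points of $L_C$ above it. If $y\neq\infty$, let $r(y)$ be their common radius. The radius does not change under finite extension of $K$.

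\begin{lemma}\label{Classical}
The maps $\varphi_i$ preserve classical points, their degrees, and the function $m$. If $z\in Q_K$ is a classical point with $\HH(z)=\HH(\pr_1z)$, then $\sigma(z)$ has the same property.
\end{lemma}
\begin{proof}
Let $n(x,y)$ be the number of points of $Q_K$ above a pair $(x,y)$ of rank $1$ points. Then $n(\varphi_1x,\varphi_2y)=n(x,y)$. If $x$ is classical with residue field $E$, then $n(x,y)$ is the number of orbits of $\Gal(\overline{K}/E)$ on the points of $L_C$ above $y$. Hence $\sup_yn(x,y)=[E:K]$, and the supremum of $n(x,y)$ over all classical $x$ is $m(y)$.

Suppose that $x$ is not classical. If $r(x)=0$, then $m(x)=\infty$ by the Ax--Sen--Tate theorem \cite{Ax}, so $\sup_yn(x,y)=\infty$. If $r(x)>0$, consider the discs of radius less than $r(x)$ around the tautological point of $L_{\HH(x)}$. They all define points above $x$, so $n(x,x)=\infty$. This proves the first assertion.

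The classical points of $Q_K$ are the points above pairs of classical points. Let $z$ lie above $(x,y)$ and put $d=[\HH(z):\HH(x)]$. Near $z$, the map $\pr_1:\pr_2^{-1}(y)\to L_K$ is the base change of a small disc over $\HH(x)$ to $\HH(z)$. Every such disc contains classical points with $d$ preimages. So $d=1$ if and only if this map is injective near $z$, and $\sigma$ preserves this condition.
\end{proof}

Composing $\sigma$ with an element of $\PGL_2(K')^2$, we assume from now on that both $\varphi_i$ fix $0$, $1$ and $\infty$. For a classical point $c\neq\infty$, let $P_c$ be its monic minimal polynomial and let $I_c$ be the open segment from $c$ to $\infty$ in the Berkovich line.

\begin{prop}\label{Radii}
There are real numbers $s_1,s_2>0$ such that $|\varphi_i(a)|=|a|^{s_i}$ for $a\in K$, and $r(\varphi_iy)=r(y)^{s_i}$ for all $c$ and all $y\in I_c$.
\end{prop}
\begin{proof}
On the complement of $\{c,\infty\}$, the function $\log|P_c|$ factors through the retraction to $I_c$, and it maps $I_c$ homeomorphically to $\mathbb{R}$. The points of type $2$ on $I_c$ correspond to $\Gamma_K$. Homeomorphisms of trees commute with retractions, so there are increasing homeomorphisms $\alpha_{i,c}$ of $\mathbb{R}$ with
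\begin{equation*}
\log|P_{\varphi_i c}|\circ\varphi_i=\alpha_{i,c}\circ\log|P_c|.
\end{equation*}
We claim that they are affine. By symmetry it suffices to treat $\alpha=\alpha_{1,c}$. Write $P=P_c$ and $P'=P_{\varphi_1c}$, and let $x,y$ denote the coordinates on either quadric. For $\tau\in\Gamma_K$ put
\begin{equation*}
\beta_\tau(t)=\alpha_{2,0}(\alpha^{-1}(t)+\tau).
\end{equation*}
We first show that $\beta_\tau$ is affine.

For $t_0<t_1$ in $\Gamma_K$, the conditions $|y|=e^\tau|P(x)|$ and $e^{t_0}\leq|P(x)|\leq e^{t_1}$, raised to a suitable power, define a quasi-compact open set $W\subset Q_K$. The image of $W'=\sigma(W)$ under $(\log|P'(x)|,\log|y|)$ is the graph of $\beta_\tau$ over $[\alpha(t_0),\alpha(t_1)]$. By Lemma \ref{Standard}(iii), $\beta_\tau$ is piecewise affine, with rational slopes and with vertices in $\Gamma_{K'}^2$.

Suppose that the slope changes at $\alpha(t)$. Choose $t_0<t<t_1$ so that this is the only change of slope on the interval. Choose $N>0$ and $a\in K^\times$ with $\log|a|=N\tau$. Let $\xi\in I_c$ be the point with $\log|P(\xi)|=t$, and let $z$ be a rank $1$ point above $\xi$ on the curve $y^N=aP(x)^N$. The closure of $z$ lies on this curve and hence in $W$. So the closure of $z'=\sigma(z)$ lies in $W'$.

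The two affine pieces of the graph lie on lines $\log|f_\pm|=0$, where
\begin{equation*}
f_\pm=b_\pm\,y^{n}P'(x)^{-n_\pm},\qquad b_\pm\in K'^\times,\quad n>0,\quad n_+\neq n_-.
\end{equation*}
On our interval $\beta_\tau$ is the maximum or the minimum of two affine functions. After replacing both $f_\pm$ by their inverses if necessary, we therefore have $|f_\pm|\leq1$ at all rank $1$ points of $W'$. By Lemma \ref{Standard}(i) this holds on all of $W'$. We also have $|f_\pm(z')|=1$. Lemma \ref{Residues} shows that the residue classes of $f_+$ and $f_-$ at $z'$ are algebraic over $k'$. But $f_+/f_-$ is a constant times a non-zero power of $P'(x)$, and its residue class at the point $\varphi_1(\xi)$ of $I_{\varphi_1c}$ is transcendental. This contradiction shows that $\beta_\tau$ is affine.

For $\tau\neq0$ the affine map $\beta_0^{-1}\beta_\tau$ is conjugate under $\alpha$ to translation by $\tau$. It has no fixed point, so it is a translation. Thus $\alpha(t+\tau)-\alpha(t)$ is independent of $t$ for all $\tau$ in the dense subgroup $\Gamma_K$, and $\alpha$ is affine.

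Since $\varphi_i(1)=1$, we have $\alpha_{i,0}(t)=s_it$ for some $s_i>0$. This is the first assertion. Let $d$ be the common degree of $c$ and $\varphi_ic$. Near $\infty$ the segments $I_c$ and $I_0$ coincide and $|P_c|=|P_0|^d$ on them, and likewise over $K'$. Hence $\alpha_{i,c}(t)=s_it$ for all $c$, and $r(\varphi_iy)=r(y)^{s_i}$ for $y\in I_c$ near $\infty$. Along $I_c$ the function $\log|P_c|$ is a piecewise affine function of $\log r$, with slope $d/m(y)$ at all but finitely many $y$. Since $\varphi_i$ preserves $m$, the formula for the radius extends to all of $I_c$.
\end{proof}

By an \emph{entire series} over $K'$ we mean a series $\sum a_iT^i$ which converges on every disc. Here $i$ runs through $\mathbb{Z}_{\geq0}$ in characteristic $0$ and through $\mathbb{Z}[1/p]_{\geq0}$ in characteristic $p$.

\begin{prop}\label{Graphs}
For every $g\in K[T]$, the map $\sigma$ takes the graph of $g$ in $|\mathbb{A}^1\times\PP^1|$ to the graph of an entire series $g^\sigma$. In particular $g^\sigma\circ\varphi_1=\varphi_2\circ g$.
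\end{prop}
\begin{proof}
Let $G$ be the image of the graph. It is closed in $|\mathbb{A}^1\times\PP^1|$, stable under generization and surjective over $|\mathbb{A}^1|$, and it avoids $y=\infty$. For $\rho,\epsilon\in|K^\times|$ put
\begin{equation*}
W=\{|x|\leq\rho,\ |y-g(x)|\leq\epsilon\},\qquad W'=\sigma(W).
\end{equation*}
These sets are quasi-compact and open.

Let $c$ be a classical point with $|c|\leq\rho$. The fibre of $W$ over $c$ is the closed disc of radius $\epsilon$ around a rational point $z$ of $L_{\HH(c)}$. If $\eta$ is its boundary point, its rank $1$ points are those whose path to $\infty$ passes through $\eta$. By Lemma \ref{Classical}, $\sigma(z)$ is a rational point of $L_{\HH(\varphi_1c)}$. So the fibre of $W'$ over $\varphi_1c$ has the same rank $1$ points as the closed disc around $\sigma(z)$ with boundary point $\sigma(\eta)$. By Proposition \ref{Radii} the radius of this disc is $r(\varphi_2\pr_2\eta)=\epsilon^{s_2}$.

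Let $\delta\in K'^\times$ satisfy $|\delta|\geq\epsilon^{s_2}$. We have shown that $|y_1-y_2|\leq|\delta|$ at all classical points $(x,y_1,y_2)$ of $W'\times_{\PP^1}W'$. By Lemma \ref{Standard}(i) this holds at all points. Letting $\epsilon$ and $\delta$ tend to $0$, we see that two geometric points of $G$ with the same first coordinate are equal. Now apply Lemma \ref{Sections} to $\mathbb{A}^1_{K'}$, or to its perfection in characteristic $p$.
\end{proof}

\begin{lemma}\label{Series}
Let $f$ be a non-zero entire series over $K'$. Then $f$ does not vanish on all of $K'$. If $f$ vanishes at no point of $|\mathbb{A}^1|\setminus\{0\}$, it is a monomial.
\end{lemma}
\begin{proof}
In characteristic $0$ the zeros of $f$ are isolated. In characteristic $p$ a single term of $f$ is strictly dominant on some open interval of radii, and this interval meets $|K'^\times|$ because $K'$ is perfect. This proves the first assertion. For the second, suppose that several terms are dominant at some radius. After extending $K'$ and rescaling, the reduction of $f$ on that circle is not a monomial. Then $f$ is not a unit on the circle, so it has a zero there. Hence a single term is strictly dominant at each radius. By continuity it is always the same term, which forces all other terms to vanish.
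\end{proof}

\begin{thm}\label{Fields}
Let $K,K'$ be perfect. Every homeomorphism $\sigma:Q_K\to Q_{K'}$ is a composite of the maps listed in Theorem \ref{First theorem}. If $\sigma$ preserves both rulings and $\varphi_1$ fixes $0,1,\infty$, then $\varphi_1$ restricts to an isomorphism of topological fields $K\to K'$.
\end{thm}
\begin{proof}
By Proposition \ref{Rulings} and Lemma \ref{Classical} we may assume that we are in the situation above. Let $g=aT+b$ with $a\neq0$. Then $g^\sigma$ is bijective on $|\mathbb{A}^1|$ and its only zero is rational. By Lemma \ref{Series} it has the form $a'(T-b')^q$. Injectivity forces $q=1$ in characteristic $0$ and $q\in p^{\mathbb{Z}}$ in characteristic $p$. For $g=T$ we get $g^\sigma=T^q$. After composing $\sigma$ with a power of $(x,y)\mapsto(x,y^p)$, which does not change $\varphi_1$, we may therefore assume that $\varphi_1=\varphi_2=\varphi$.

For general $g=aT+b$ and large $t\in K$, Proposition \ref{Radii} gives $|g^\sigma(\varphi t)|=|a|^{s_1}|\varphi t|$, so $q=1$. Thus the homeomorphism $\varphi:K\to K'$ fixes $0$ and $1$ and conjugates affine maps to affine maps. It conjugates $aT$ to a map fixing $0$, which must be $\varphi(a)T$. For $b\neq0$ it conjugates $T+b$ to a map without fixed points, which must be $T+\varphi(b)$. So $\varphi:K\to K'$ is an isomorphism of topological fields.

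We may now assume that $K=K'$ and that $\varphi$ is the identity on $K$, and we must show that $\sigma$ is the identity. For every polynomial $g$ the series $g^\sigma-g$ vanishes on $K$, so $g^\sigma=g$. Taking $g$ irreducible shows that $\varphi$ fixes all classical points. Hence $\sigma$ fixes every classical point on the graph of a polynomial, that is, every classical point $(x,y)$ with $y\in K(x)$. If $(x,y)$ is any classical point of $\mathbb{A}^2$, then $(x+\lambda y,y)$ is of this kind for all but finitely many $\lambda\in K$. By Lemma \ref{Standard}(i) the fixed points of $\sigma$ are dense in the constructible topology. That topology is Hausdorff and $\sigma$ is continuous for it, so $\sigma$ is the identity.
\end{proof}

\begin{cor}\label{Consequences}
Let $K$ be a perfectoid field and $F$ a perfect nonarchimedean field. Then $Q_F$ is homeomorphic to $\varprojlim Q_K$ if and only if $F\simeq K^\flat$, and to $Q_K$ if and only if $F\simeq K$. The homeomorphisms of $Q_{\mathbb{C}_p}$ which fix $(0,0)$, $(1,1)$, $(\infty,\infty)$ and $(0,1)$ form the group $\Gal(\overline{\QQ}_p/\QQ_p)$.
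\end{cor}
\begin{proof}
The first assertion follows from Theorem \ref{Fields} and (\ref{Scholze}). A homeomorphism fixing the four points is induced by a unique continuous automorphism of $\mathbb{C}_p$, and these are the elements of the Galois group.
\end{proof}

Kedlaya and Temkin \cite{KT} found an untilt $K$ of $\mathbb{C}_p^\flat$ of characteristic $0$ which is not isomorphic to $\mathbb{C}_p$ as a topological field. For this field, $Q_K$ and $Q_{\mathbb{C}_p}$ are not homeomorphic, although their limits along the $p$-th power map are.

\begin{rmk}\label{Sharpness}
The analogue of Theorem \ref{Fields} fails for the line. If $K$ is algebraically closed, any permutation of the residue discs of the unit disc, realized by translations, extends to a homeomorphism of $L_K$. It also fails for the plane in characteristic $p$. The purely inseparable map $(x:y:z)\mapsto(x^p:y^p+xz^{p-1}:z^p)$ is a homeomorphism of $|\PP^2_K|$ which does not take lines to lines.
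\end{rmk}

\section{Perfectoid spaces and their tilts}

Over an affinoid perfectoid space $\Spa(R,R^+)$, the perfectoid quadric is glued from the four affinoids with rings $R\langle u^{1/p^\infty},v^{1/p^\infty}\rangle$, where $u\in\{x,x^{-1}\}$ and $v\in\{y,y^{-1}\}$. This construction commutes with tilting. Hence, for every perfectoid space $X$, there is a homeomorphism $Q_X^\perf\simeq Q_{X^\flat}^\perf$ over $|X|\simeq|X^\flat|$. In this section we write $Q_X$ for $Q_X^\perf$ when $X$ is perfectoid, so that we can treat rigid and perfectoid spaces together.

\begin{thm}\label{Families}
Let each of $X$ and $X'$ be a seminormal rigid space in characteristic $0$ or a perfectoid space in positive characteristic. If a homeomorphism $h:|X|\to|X'|$ lifts to a homeomorphism $\sigma:Q_X\to Q_{X'}$, then $h$ underlies an isomorphism of adic spaces.
\end{thm}
\begin{proof}
For every rank $1$ point $x\in X$ we get a homeomorphism $\sigma_x:Q_{\HH(x)}\to Q_{\HH(hx)}$, to which Theorem \ref{Fields} applies. In particular $X$ and $X'$ have the same characteristic, and $\sigma_x$ preserves rational points. By Lemma \ref{Sections}, $\sigma$ therefore takes the image of a section over an open set $U\subseteq X$ to the image of a unique section over $h(U)$.

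Consider the images of the sections $(0,0)$ and $(\infty,0)$. At each point of $X'$ they differ in exactly one coordinate, and the locus where they differ in a given coordinate is open. After exchanging the factors over an open and closed subset, we may thus assume that every $\sigma_x$ preserves both rulings. The images of $(0,0)$, $(1,1)$ and $(\infty,\infty)$ are then everywhere distinct in each coordinate. Composing with a section of $\PGL_2\times\PGL_2$, we may assume that $\sigma$ preserves these three sections.

Now $\sigma_x(a,0)=(\iota_x(a),0)$ for an isomorphism of topological fields $\iota_x:\HH(x)\to\HH(hx)$. For $f\in\mathcal{O}_X(U)$, define $\iota(f)\in\mathcal{O}_{X'}(hU)$ by requiring that $\sigma$ take the section $(f,0)$ to $(\iota(f),0)$. Then $\iota(f)(hx)=\iota_x(f(x))$. Functions on our spaces are determined by their values at rank $1$ points, so $\iota$ is a homomorphism of sheaves of rings. The same construction for $\sigma^{-1}$ gives its inverse.

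We claim that, for every point $x\in U$ of any rank,
\begin{equation}\label{Valuations}
|f(x)|<1\iff|\iota(f)(hx)|<1.
\end{equation}
This is clear in rank $1$, and for rigid spaces it then follows from Lemma \ref{Standard}(i). Suppose that $X$ is perfectoid. The subset $\{y=0\}$ is closed and stable under generization, so it is determined by its rank $1$ points and is preserved by $\sigma$. Let $F_x$ be its fibre over $x$. It suffices to prove the following topological criterion: $|f(x)|<1$ if and only if $F_x$ has disjoint connected closed subsets $A$ and $B$ such that $A$ contains the points $0$ and $f(x)$, and $B$ contains $1$ and $\infty$.

Let $V\subset\HH(x)$ be the valuation ring of $x$ and $\kappa$ its residue field. The normal model $\PP^1_V$ gives a specialization map $F_x\to\PP^1_\kappa$. As in Lemma \ref{Models}, it is closed and has connected fibres. If $|f(x)|<1$, choose $b$ in the perfect field $\HH(x)$ with $|f(x)|<|b|<1$. In the coordinate $T/b$, the fibres over $0$ and $\infty$ are sets $A$ and $B$ as required. If $|f(x)|\geq1$, use the coordinate $T$. The images of $A$ and $B$ would be connected closed subsets of $\PP^1_\kappa$ with at least two points, so both would be all of $\PP^1_\kappa$. Then $A$ and $B$ would both contain the Gauss valuation, which is the only point above the generic point. This proves the criterion and (\ref{Valuations}).

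By (\ref{Valuations}), $\iota$ respects the valuations on the stalks, and so it respects $\mathcal{O}^+$. Let $U$ be affinoid, and affinoid perfectoid in the perfectoid case, with pseudo-uniformizer $\varpi$. The unit $\iota(\varpi)$ has absolute value less than $1$ at all rank $1$ points of the quasi-compact space $hU$, so it is topologically nilpotent. Reduced affinoid algebras and perfectoid Tate rings are uniform. Hence the topologies of $\mathcal{O}(U)$ and $\mathcal{O}(hU)$ are defined by the subgroups $\varpi^n\mathcal{O}^+(U)$ and $\iota(\varpi)^n\mathcal{O}^+(hU)$. So $\iota$ is an isomorphism of sheaves of topological rings.
\end{proof}

\begin{cor}\label{Converse}
A homeomorphism between perfectoid spaces $X$ and $X'$ is induced by an isomorphism $X^\flat\simeq X'^\flat$ if and only if it lifts to a homeomorphism $Q_X^\perf\to Q_{X'}^\perf$.
\end{cor}
\begin{proof}
An isomorphism of the tilts induces an isomorphism of the perfectoid quadrics over them, and hence a lift. For the converse apply Theorem \ref{Families} to $X^\flat$ and $X'^\flat$.
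\end{proof}

It remains to recognize the projection $\pi:Q_X\to|X|$ in the Stein case.

\begin{mydef}
We say that $X$ is of \emph{Stein type} if it is a seminormal rigid Stein space in characteristic $0$, or a perfectoid space with $X\sim\varprojlim X_n$ for a tower of rigid Stein spaces $X_n$ over a nonarchimedean field with finite surjective transition maps. In the first case we put $X_n=X$.
\end{mydef}

In both cases $|X|=\varprojlim|X_n|$ and $Q_X=\varprojlim Q_{X_n}$, with finite surjective transition maps. The map $\pi$ is open and quasi-compact. We call a point of $X$ classical if it lies above a classical point of $X_0$. Such points are closed, of rank $1$, and dense. The fibre of $\pi$ over such a point is homeomorphic to the quadric over a nonarchimedean field.

\begin{prop}\label{Fibres}
If $X$ and $X'$ are of Stein type, every homeomorphism $\sigma:Q_X\to Q_{X'}$ lies over a homeomorphism $|X|\to|X'|$.
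\end{prop}
\begin{proof}
Let $f\in\mathcal{O}(X'_n)$, and consider the continuous real function $u(z)=|f([\sigma z])|$ on $Q_X$. We claim that $u$ is constant on the fibre over each rank $1$ point $x$. If not, there is a real number $M$ such that $u$ takes values on both sides of $M$ on that fibre. Since $\pi$ is open, $x$ has a quasi-compact open neighbourhood $V$ such that every fibre over $V$ contains a point with $u<M$.

The quasi-compact open set $W=\sigma(\pi^{-1}V)$ comes from a finite level of the tower. By the maximum principle there are an integer $N>0$ and a non-zero constant $b$ such that $g=f^N/b$ satisfies $|g|\leq1$ on $W$, with equality on a non-empty open set. Hence there is a classical point $x_0\in V$ such that $Z=\sigma(\pi^{-1}x_0)$ contains a point with $|g|=1$. The set $Z$ is closed, connected and quasi-compact, and so is its image at any finite level. By Lemma \ref{Residues} we have $|g|=1$ on all of $Z$. So on the whole fibre over $x_0$ the function $u$ equals its maximum on $\pi^{-1}V$, which exceeds $M$. This contradicts the choice of $V$ and proves the claim.

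The functions $f$ separate the rank $1$ points of $X'$. Therefore $\sigma$ maps $\pi^{-1}\overline{\{x\}}$ into $\pi^{-1}\overline{\{x'\}}$ for a single rank $1$ point $x'$. By symmetry it maps the first set onto the second. If $x$ is classical, then $x'$ is closed. Otherwise $\pi^{-1}\overline{\{x'\}}$ would have a non-empty constructible subset without rank $1$ points, and by Lemma \ref{Standard}(i) the quadric $\pi^{-1}(x)$ has none. Thus $\pi\circ\sigma$ is constant on the fibres over classical points.

Let $U'\subseteq X'$ be quasi-compact and open. Then $\sigma^{-1}\pi^{-1}(U')$ is the preimage of a quasi-compact open set $W_n\subseteq Q_{X_n}$ for some $n$. Every fibre over a classical point of $X_n$ is contained in $W_n$ or disjoint from it. By Lemma \ref{Standard}(i), the two preimages of $W_n$ in $X_n\times(\PP^1)^4$ coincide, so $W_n$ is a union of fibres. The sets $U'$ distinguish the points of $X'$, so $\pi\circ\sigma$ is constant on all fibres of $\pi$. As $\pi$ is open, $\sigma$ descends to a continuous map, and so does $\sigma^{-1}$.
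\end{proof}

\begin{cor}\label{Stein}
Let $X$ and $X'$ be of Stein type. If both are perfectoid, then $Q^\perf_X$ and $Q^\perf_{X'}$ are homeomorphic if and only if $X^\flat\simeq X'^\flat$. If both are rigid, then $Q_X$ and $Q_{X'}$ are homeomorphic if and only if $X$ and $X'$ are isomorphic as adic spaces.
\end{cor}
\begin{proof}
Combine Proposition \ref{Fibres} with Corollary \ref{Converse} and Theorem \ref{Families}.
\end{proof}

\end{document}
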